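\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Push}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Distortion of extension groups]{Mapping classes which extend over a $3$-manifold: Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact orientable $3$-manifold and let $S$ be any compact subsurface of its boundary. We show that the mapping classes of $S$ which extend over $M$ form a subgroup of the mapping class group which is either undistorted or exponentially distorted. We determine from the topology of the pair $(M,S)$ which case occurs.
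\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact oriented $3$-manifold and let $S\subset\partial M$ be a compact subsurface, which need not be connected or essential. The \emph{extension group} $E(M,S)$ consists of those elements of the mapping class group $\Map(S)$ which extend to orientation preserving homeomorphisms of $M$. If $M$ is a handlebody and $S=\partial M$, this is the handlebody group. Marked points are included by removing disks from $S$. Other examples are compression body groups and Hilden groups.

The purpose of this article is to compare the word norms of $E(M,S)$ and $\Map(S)$. A finitely generated subgroup is \emph{undistorted} if its word norm is bounded by a linear function of the ambient one. It is \emph{exponentially distorted} if its word norm is bounded by an exponential function of the ambient one, and grows exponentially along some sequence whose ambient norm grows at most linearly.

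Groups of multitwists \cite{FLM01} and stabilizers of multicurves \cite{MM00} are undistorted in the mapping class group. Katayama and Kuno \cite{KK24} proved the same for the mapping classes which are lifted from a nonorientable surface to its orientation cover. In our terms, this is the case of a twisted interval bundle.

In the other direction, Broaddus, Farb and Putman \cite{BFP07} found exponential lower bounds for the Torelli group and the point pushing group, and asked about the handlebody group. Hamenst\"adt and Hensel \cite{HH12} answered this question: the handlebody group is exponentially distorted in genus at least $2$, and also in genus $1$ if there are at least two marked points or spots. Hensel \cite{He21} later studied the distortion of stabilizers inside handlebody groups and compression body groups.

For general $M$ the algebraic structure of $E(M,\partial M)$ is well understood, and in particular finite generation is known \cite{Jo79,MM86,HM90,Oe07}. To our knowledge, its distortion has not been determined. We do this for all pairs $(M,S)$.

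\begin{theorem*}
For every compact orientable $3$-manifold $M$ and every compact subsurface $S\subset\partial M$, the group $E(M,S)$ is finitely generated, and it is either undistorted or exponentially distorted in $\Map(S)$.
\end{theorem*}

Theorem~\ref{thm:main} decides between the two cases. The criterion is easiest to state if $M$ is irreducible and $S$ is a union of boundary components. Let $N$ be obtained by cutting $M$ along a maximal system of compressing disks. Then $E(M,S)$ is undistorted if and only if every compressible component of $S$ of genus at least $2$ has the following property. It becomes incompressible after a single compression, and each resulting surface either is a boundary component of a product component of $N$, or is a torus split off by a separating disk. Here are three special cases of the classification.

\begin{cor*}
\begin{enumerate}[i)]
\item The group of a compression body with closed outer boundary $S$ is exponentially distorted in $\Map(S)$, unless the compression body is trivial or arises from a single compression of $S$.
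\item The Hilden group of $m$ trivial arcs in a ball is exponentially distorted in the mapping class group of the $2m$-holed sphere, unless $m\leq2$.
\item Let $M$ be irreducible with connected boundary of genus at least $3$. Then $E(M,\partial M)$ is exponentially distorted, unless $\partial M$ is incompressible or $M$ is a product $F\times[0,1]$ with a one-handle joining its two boundary components.
\end{enumerate}
In all the exceptional cases the group is undistorted.
\end{cor*}

The last exception shows what is new beyond handlebodies. Join two incompressible boundary components $F_1,F_2$ of genus at least $2$ of an irreducible manifold $N$ by a one-handle. Pushing a foot of the handle along a loop $a$ in $F_1$ defines an extendable mapping class. As in \cite{BFP07,HH12}, for a pseudo-Anosov map $\varphi$ of $F_1$ the push along $\varphi^l(a)$ has ambient norm at most linear in $l$. If $N$ is not a product, then few mapping classes of $F_1$ extend over $N$, and we show that for suitable $\varphi$ these pushes have exponential norm in the extension group. If $N$ is a product, then $\varphi$ extends, at the cost of moving $F_2$ as well. We compensate for this with Mosher's coarse section of the Birman sequence \cite{Mo96}, and find that the group is undistorted. Thus the answer is not determined by the set of curves which bound disks.

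When there are many disks, we adapt the lower bound of \cite{HH12}, using a virtually free quotient of the fundamental group in place of the free group. The upper bound is based on disk surgery, again as in \cite{HH12}. However, $E(M,S)$ usually has infinite index in the group of the characteristic compression body, and it can be distorted there. Composing exponential bounds for the two inclusions would give a double exponential. We avoid this by bounding the word norm of $E(M,S)$ by a polynomial in an intersection number.

The article has the following structure. Section~\ref{sec:structure} collects the $3$-manifold topology and states the classification. The undistorted cases are treated in Section~\ref{sec:undistorted}. Sections~\ref{sec:small} and~\ref{sec:large} give the lower bounds for small and for large compression bodies. Finite generation and the upper bound are proved in Section~\ref{sec:upper}, which does not depend on the lower bounds. The Appendix contains estimates for intersection numbers.

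\section{Spheres, disks and annuli}\label{sec:structure}

In this section we describe $E(M,S)$ in terms of the classical decompositions of $M$.

Unless stated otherwise, surfaces are compact and oriented, and they may be disconnected. The group $\Map(S)$ consists of the isotopy classes of orientation preserving homeomorphisms which preserve each component and each boundary circle. Isotopies may move the boundary, so boundary circles behave like punctures. We write $|f|$ for a word norm on $\Map(S)$ and $|f|_\Gamma$ for a word norm on a subgroup $\Gamma$. The notation $a\lesssim b$ means $a\leq Cb$ with a constant $C$ which does not depend on the varying elements. Passing to a subgroup of finite index does not affect finite generation or distortion.

A \emph{curve} is a simple closed curve which is neither contractible nor peripheral. For a multicurve $\Delta$, let $\Stab(\Delta)$ be the group of mapping classes fixing each curve of $\Delta$ with its orientation. Cutting defines a surjection $\Stab(\Delta)\to\Map(S\setminus\Delta)$ whose kernel is generated by the Dehn twists about $\Delta$. Gluing disks to some boundary circles also defines a surjection of mapping class groups, which we call a \emph{capping homomorphism}. See \cite{FM11} for these facts.

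We begin with spheres. Cut $M$ along a system of disjoint spheres so that the pieces become irreducible when the new boundary spheres are filled with balls. Adding a sphere to such a system creates a copy of $S^3$, and changes the other pieces by a homeomorphism which is the identity on $\partial M$. The proof of uniqueness of the prime decomposition \cite[Theorem~1.5]{Ha} connects any two such systems by adding and removing spheres. Hence if a homeomorphism of $\partial M$ preserving each component extends over $M$, then it extends over the disjoint union of the pieces. The converse holds since an extension can be isotoped to be the identity on the filling balls. We therefore replace $M$ by the union of the pieces with nonempty boundary. From now on $M$ is irreducible, and possibly disconnected.

A boundary circle of $S$ is a \emph{spot} if it bounds a disk in $M$. Cut $M$ along disjoint disks bounded by the spots, and call the result $\hat M$. Its boundary contains the surface $\hat S$ obtained from $S$ by capping the spots. No boundary circle of $\hat S$ is contractible in $\hat M$.

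Let $R\subset\partial\hat M$ be the complement of an open outer collar of $\partial\hat S$, so that $\hat S$ is a union of components of $R$. The \emph{characteristic compression body} $W$ of $R$ is a regular neighborhood of $R$ and a maximal system of compressing disks for $R$, together with the balls bounded by the spheres in its frontier. It is unique up to isotopy, and its frontier $\partial_-W$ is incompressible (\cite[Theorem~2.1]{Bo83}; see \cite[Proposition~4.1]{CO12} for subsurfaces). The closure $N$ of $\hat M\setminus W$ is irreducible. Its boundary consists of $\partial_-W$ and a family $A$ of incompressible annuli.

Let $W_S$ be the union of the components of $W$ which meet $\hat S$, and put $F=\partial_-W_S$. The components of $F$ are the \emph{faces}. No face is a sphere or a disk, and every annulus of $A$ joins a face to a component of $\partial_-W\setminus F$.

Let $S_i$ be a component of $S$. The corresponding component $W_i$ of $W_S$ is a handlebody, or it is obtained by attaching one-handles to the product of its faces $F_1,\dots,F_m$ with an interval. The group $\pi_1(\hat S_i)$ surjects onto
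\begin{equation}\label{eq:free}
\pi_1(W_i)=\pi_1(F_1)*\dots*\pi_1(F_m)*\FF_k,
\end{equation}
where $\FF_k$ is free of rank $k$. If $S_i$ has $n$ spots, we call $(k,m,n)$ its \emph{type}.

Let $H^+<\Map(S)$ be the group of classes whose image in $\Map(\hat S)$ extends over $W_S$. Let $H$ be the subgroup of finite index for which the extension preserves each face. Restriction of the extension defines a homomorphism
\[
\rho:H\to\Map(F).
\]
It is well defined because the factors $\pi_1(F_j)$ in \eqref{eq:free} are their own normalizers.

\begin{defi}
A \emph{meridian} is a curve on $S$ which is contractible in $W$. A \emph{complete system} is a multicurve of meridians which normally generates the kernel of $\pi_1(\hat S_i)\to\pi_1(W_i)$ for each $i$.
\end{defi}

The disks bounded by a complete system $\Sigma$ cut $W_S$ into compression bodies with incompressible outer boundary, that is, into balls and a copy of $F\times[0,1]$. This has two standard consequences. A mapping class which takes one complete system to another lies in $H^+$. Moreover $\Stab(\Sigma)<H$, and on this subgroup $\rho$ is the composition
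\begin{equation}\label{eq:cutcap}
\Stab(\Sigma)\to\Map(S\setminus\Sigma)\to\Map(F)
\end{equation}
of cutting and capping. Here we ignore components which become spheres.

Let $G<\Map(F)$ be the group induced by the orientation preserving homeomorphisms of $N$ which preserve each component of $\partial_-W$ and of $A$. For $S=\partial M$ the next lemma is contained in \cite{Oe07}.

\begin{lemma}\label{lem:E}
The group $E=\rho^{-1}(G)$ is a subgroup of finite index in $E(M,S)$.
\end{lemma}

\begin{proof}
By irreducibility, a homeomorphism of $(M,S)$ can be isotoped to preserve the disks bounded by the spots. The induced homeomorphism of $\hat M$ can be isotoped to preserve $W$. Passing to a subgroup of finite index, we may assume that it preserves each component of $\partial_-W$ and of $A$. Its restriction to $S$ then lies in $E$.

Conversely, an element of $E$ extends over $W_S\cup N$. It extends over the other components of $W$ as well, because a homeomorphism of their inner boundary can be isotoped to be the identity on the feet of the one-handles. The resulting homeomorphism of $\hat M$ preserves each component of $\partial\hat M\setminus\hat S$. After an isotopy it is the identity on both copies of each disk along which $M$ was cut, so it descends to $M$.
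\end{proof}

From now on we work with $E$. It remains to describe $G$.

\begin{defi}
A face $F_j$ is a \emph{lid} if there is an embedding of $F_j\times[0,1]$ in $N$ which meets $\partial N$ exactly in $F_j\times\{0,1\}$, maps both ends into $\partial_-W$, and on $F_j\times\{0\}$ is isotopic to the identity of $F_j$.
\end{defi}

A closed face is a lid exactly if the adjacent component of $N$ is a product whose other end is a component of $\partial_-W$. If $F_j$ is a lid, then $G\to\Map(F_j)$ is onto. Indeed, a homeomorphism fixing $\partial F_j$ extends over the product, and then by the identity over $N$.

\begin{lemma}\label{lem:G}
There are a multicurve $\Delta$ on $F$ and a subgroup $G_0<G\cap\Stab(\Delta)$ of finite index in $G$ with the following property. The image of $G_0$ in $\Map(F\setminus\Delta)$ is a direct product of groups supported on pairwise disjoint sets of components, each of which is
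\begin{enumerate}[i)]
\item the mapping class group of one component, or
\item the diagonal in the product of the mapping class groups of two homeomorphic components, or
\item the lift of a finite index subgroup of the mapping class group of a nonorientable surface to its orientation cover.
\end{enumerate}
A face which is itself a component as in i) or ii) is a lid.
\end{lemma}

\begin{proof}
The components of $\partial_-W$ and of $A$ form a complete boundary pattern on $N$. It is useful in the sense of \cite{Jo79}, because its members are incompressible and each annulus joins two different components of $\partial_-W$. For a Haken manifold with such a pattern, the Dehn twists about essential admissible annuli and tori generate a subgroup of finite index in the mapping class group \cite[Corollary~27.6]{Jo79}. Twists about tori are trivial on the boundary, and boundary circles of annuli can be pushed out of $A$. Hence a subgroup of finite index in $G$ is generated by the restrictions to $F$ of maps $T_cT_{c'}^{-1}$, where $c,c'\subset\partial_-W$ bound an embedded incompressible annulus. If this annulus is homotopic into $\partial_-W$ as a map of pairs, then $T_cT_{c'}^{-1}$ is trivial.

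By the characteristic pair theorem \cite{JS79}, all other annuli are homotopic into a fixed submanifold $(V,Z)\subset(N,\partial_-W)$, where $Z=V\cap\partial N$ is incompressible. Each component $(V_0,Z_0)$ is an interval bundle with its horizontal boundary, or a Seifert fibered space with $Z_0$ a union of fibered annuli and tori. If both descriptions apply we use the first. In the second case $c$ and $c'$ are then homotopic to fibers. In the first case $c'$ is homotopic to $\tau(c)$, where $\tau$ is the orientation reversing involution of $Z_0$ exchanging the endpoints of the fibers. As $c$ and $c'$ are disjoint, $T_cT_{c'}^{-1}$ is then trivial or the lift of a Dehn twist of the base.

Let $\Delta$ consist of the isotopy classes of curves on $F$ which occur in $\partial Z$ or as Seifert fibers in $Z$. Consider a homeomorphism of the base of an interval bundle $V_0$ which fixes the boundary pointwise, and preserves the orientation if there is one. It lifts to $V_0$ and extends by the identity to $N$. Let $G_0$ be generated by the restrictions to $F$ of these maps and of the maps $T_cT_{c'}^{-1}$. After cutting along $\Delta$, only the interval bundles contribute. A product contributes a group of the form i) or ii), according to whether one or both of its ends lie in $F$. A twisted bundle contributes a group of the form iii).
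\end{proof}

We can now state the classification.

\begin{defi}\label{def:small}
A component of $S$ of type $(k,m,n)$ is \emph{small} in the following three cases, and \emph{large} otherwise. In each case we also define a number $r$.
\begin{enumerate}[(a)]
\item $k=0$ and $m\leq1$. Put $r=n$.
\item $k=0$, $m=2$ and $n=0$. Put $r=1$.
\item $k=1$ and $m+n\leq1$. Put $r=2$.
\end{enumerate}
A face $F_j$ of a small component is \emph{distorting} if it is not a lid and one of the following holds: $F_j$ is a torus and $r\geq2$; or $F_j$ is not a torus, an annulus or a pair of pants, and $r\geq1$.
\end{defi}

\begin{theorem}\label{thm:main}
The group $E(M,S)$ is finitely generated. It is exponentially distorted in $\Map(S)$ if $S$ has a large component or a distorting face, and it is undistorted otherwise.
\end{theorem}

This is the combination of Theorems~\ref{thm:undistorted}, \ref{thm:small}, \ref{thm:large} and~\ref{thm:upper}. A handlebody of genus $g$ with $n$ marked points has type $(g,0,n)$, and we recover the classification of \cite{HH12}.

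The corollary in the introduction follows as well. In i) every face is a lid. In ii) the manifold is the exterior of the arcs, the type is $(0,m,0)$, and the faces are annuli. In iii), if $\partial M$ is compressible and small, then some face has genus at least $2$. This face is a lid exactly if there are two faces and $N$ is a product between them.

\section{Undistorted cases}\label{sec:undistorted}

In this section we prove the following part of the classification.

\begin{theorem}\label{thm:undistorted}
If all components of $S$ are small and no face is distorting, then $E$ is finitely generated and undistorted.
\end{theorem}

We first observe that twists about an invariant multicurve can be ignored.

\begin{lemma}\label{lem:cut}
Let $\Delta$ be a multicurve on a surface $Y$ and let $\Gamma<\Stab(\Delta)$. Suppose that the image $\bar\Gamma$ of $\Gamma$ in $\Map(Y\setminus\Delta)$ is finitely generated. Then so is $\Gamma$, and every $x\in\Gamma$ with image $\bar x$ satisfies
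\[
|x|_\Gamma\lesssim|x|+|\bar x|_{\bar\Gamma}.
\]
If $\bar\Gamma$ is undistorted, then so is $\Gamma$.
\end{lemma}

\begin{proof}
The kernel of $\Gamma\to\bar\Gamma$ is a group of multitwists, so it is finitely generated and undistorted in $\Map(Y)$ by \cite{FLM01}. Lifting a shortest word for $\bar x$ gives $x'\in\Gamma$ with $|x'|_\Gamma\lesssim|\bar x|_{\bar\Gamma}$. The element $x^{-1}x'$ lies in the kernel, and $|x^{-1}x'|\lesssim|x|+|\bar x|_{\bar\Gamma}$. This proves the inequality. Finally $|\bar x|\lesssim|x|$, since $\Stab(\Delta)$ is undistorted \cite{MM00}.
\end{proof}

\begin{cor}\label{cor:G}
The group $G$ is finitely generated and undistorted in $\Map(F)$.
\end{cor}

\begin{proof}
The groups i) and ii) of Lemma~\ref{lem:G} are clearly undistorted. A group of the form iii) is finite if the base is a Klein bottle. For all other bases, lifting to the orientation cover is a quasi-isometric embedding of mapping class groups \cite{KK24}. Now apply Lemma~\ref{lem:cut} to $G_0$.
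\end{proof}

Next we consider capping. Suppose that $Y$ is connected and that $Y'$ is obtained by capping one boundary circle with a disk centered at $p$. Then $\Map(Y)=\Map(Y',p)$. If $\chi(Y')\geq0$, capping is an isomorphism. Otherwise there is the Birman exact sequence
\[
1\to\pi_1(Y',p)\xrightarrow{\ \Push\ }\Map(Y',p)\to\Map(Y')\to1,
\]
and the point pushing map satisfies $\Push(\varphi a)=\varphi\Push(a)\varphi^{-1}$. The following lemma is due to Mosher \cite{Mo96}. We recall the construction because it is needed again in Section~\ref{sec:upper}.

\begin{lemma}\label{lem:section}
Let $\pi:\Map(Y)\to\Map(Y')$ be a capping homomorphism. There is a map $\sigma:\Map(Y')\to\Map(Y)$ with $\pi\sigma=\mathrm{id}$ and $\sigma(1)=1$ such that for each $s\in\Map(Y')$ the set $\{\sigma(g)^{-1}\sigma(gs): g\in\Map(Y')\}$ is finite.
\end{lemma}

\begin{proof}
The conclusion is stable under products and compositions, so we may assume that $\pi$ is the projection in the Birman sequence. The group $\Map(Y',p)$ acts on the space of distinct triples in the boundary of the hyperbolic group $\Pi=\pi_1(Y',p)$. The action of $\Pi$ is properly discontinuous and cocompact. Fix a compact set $K$ whose $\Pi$-translates cover this space, and a triple $t\in K$. Choose $\sigma(g)\in\pi^{-1}(g)$ with $\sigma(g)^{-1}t\in K$, and with $\sigma(1)=1$. Then $u=\sigma(g)^{-1}\sigma(gs)$ satisfies $uK\cap K\neq\emptyset$. Only finitely many elements of the coset $\pi^{-1}(s)$ have this property.
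\end{proof}

\begin{prop}\label{prop:preimage}
Let $\pi=\prod_j\pi_j:\prod_j\Map(Y_j)\to\prod_j\Map(Y_j')$ be a finite product of capping homomorphisms, and let $\Lambda$ be a finitely generated undistorted subgroup of the target. Suppose that for each $j$ either $\pi_j$ is an isomorphism or $\Lambda\to\Map(Y'_j)$ is onto. Then $\Gamma=\pi^{-1}(\Lambda)$ is finitely generated and undistorted.
\end{prop}

\begin{proof}
The kernel of $\pi$ is finitely generated by the Birman sequence, and hence so is $\Gamma$. Let $\sigma=\prod_j\sigma_j$ be given by Lemma~\ref{lem:section}. Then $|\sigma(g)|_\Gamma\lesssim|g|_\Lambda$ for $g\in\Lambda$. Every $x\in\Gamma$ can be written as $x=\sigma(\pi x)\prod_j\kappa_j$ with $\kappa_j\in\ker\pi_j$. As $\Lambda$ is undistorted, we have $|\sigma(\pi x)|_\Gamma\lesssim|x|$, and thus $|\kappa_j|\lesssim|x|$. It remains to show that $|\kappa_j|_\Gamma\lesssim|\kappa_j|$, and we may assume that $\Lambda\to\Map(Y_j')$ is onto.

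For each generator $s$ of $\Map(Y_j)$ choose $g(s)\in\Lambda$ with $j$-th coordinate $\pi_j(s)$. Let $\kappa_j=s_1\cdots s_d$ be a shortest word, and put $g_l=g(s_1)\cdots g(s_l)$. Define $y_l\in\Gamma$ by replacing the $j$-th coordinate of $\sigma(g_l)$ with $s_1\cdots s_l$. The elements $y_{l-1}^{-1}y_l$ lie in a fixed finite set, so $|y_d|_\Gamma\lesssim d$. The $j$-th coordinate of $g_d$ is trivial, and therefore $y_d=\kappa_j\sigma(g_d)$. Since $|\sigma(g_d)|_\Gamma\lesssim d$, the claim follows.
\end{proof}

The last ingredient is that small components have very few meridians. For closed surfaces this is well known, compare \cite{BV17}, where the name ``small'' is used in a similar sense.

\begin{lemma}\label{lem:invariant}
A small component $S_i$ has an $H$-invariant complete system $\Sigma_i$. Each of its faces is obtained from a component of $S_i\setminus\Sigma_i$ by capping exactly $r$ boundary circles.
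\end{lemma}

\begin{proof}
In case (a) take the empty system. In case (c) with $m=0$, the surface is a torus with at most one hole, and its only meridian is determined by homology. In the remaining cases there are no spots, and $W_i$ is a product with a single one-handle attached. Let $\delta$ bound the cocore $D$ of the handle, and let $\delta^\pm$ be its two sides.

Suppose that a meridian $\delta'$ in minimal position crosses $\delta$. Remove circles of intersection between $D$ and a disk bounded by $\delta'$. An outermost piece of the latter disk gives an arc of $\delta'$ in $S_i\setminus\delta$ with both endpoints on, say, $\delta^+$. Together with an arc of $\delta^+$ it bounds a disk in the capped surface, which we choose outside the cap of $\delta^+$. By minimal position this disk contains $\delta^-$. Then every arc of $\delta'$ starting on $\delta^-$ ends on $\delta^+$. So $\delta'$ has more endpoints on $\delta^+$ than on $\delta^-$, which is absurd.

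Thus any meridian other than $\delta$ is disjoint from $\delta$, and bounds a pair of pants with $\delta^+$ and $\delta^-$. Hence $\delta$ is the only meridian in case (b), and the only nonseparating one in case (c). Take $\Sigma_i=\{\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undistorted}]
Let $\Sigma$ be the union of the systems $\Sigma_i$. Then $E\cap\Stab(\Sigma)$ has finite index in $E$. By \eqref{eq:cutcap}, its image in $\Map(S\setminus\Sigma)$ is the preimage of $G$ under a capping homomorphism. If a component of $S\setminus\Sigma$ is capped to a sphere, an annulus, a pair of pants or a lid, then $G$ surjects onto the corresponding mapping class group. For every other component we have $r=0$, or the face is a torus and $r=1$. In these cases capping is an isomorphism. The theorem follows from Corollary~\ref{cor:G}, Proposition~\ref{prop:preimage} and Lemma~\ref{lem:cut}.
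\end{proof}

\section{Small compression bodies}\label{sec:small}

In this section we establish the lower bound caused by a distorting face. Here and in the next section we use that $E$ is finitely generated (Theorem~\ref{thm:upper}).

\begin{theorem}\label{thm:small}
If there is a distorting face, then $E$ is at least exponentially distorted.
\end{theorem}

The theorem reduces to a statement about the Birman sequence. Its proof is modeled on Mitra's coarse retraction of a hyperbolic group extension onto the union of the translates of a geodesic in the fiber \cite{Mi98}. We project further, onto the geodesic itself.

\begin{prop}\label{prop:push}
Let $X$ be a connected surface with $\chi(X)<0$ which is not a pair of pants. Let $\Lambda<\Map(X)$ be a finitely generated group which fixes a curve or commutes with an orientation reversing involution $\tau$ of $X$. Let $\Gamma$ be its preimage in $\Map(X,p)$. Then there are $\varphi\in\Map(X,p)$ and $a\in\pi_1(X,p)$ such that $|\Push(\varphi^la)|_\Gamma$ grows exponentially in $l$.
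\end{prop}

\begin{proof}
Give the interior of $X$ a complete hyperbolic metric of finite area, which is $\tau$-invariant in the second case. We identify curves with their geodesic representatives. These all lie in a fixed compact set. In the first case put $\nu=\{c\}$, where $c$ is the fixed curve. In the second case put $\nu=\{c,\tau c\}$ for an arbitrary curve $c$.

Choose a pseudo-Anosov class of $X$ with attracting geodesic lamination $\lambda$. In the second case we require $\tau\lambda\neq\lambda$. This is possible because attracting laminations are uniquely ergodic and dense in the space of projective measured laminations, on which $\tau$ acts nontrivially. (If $\tau$ fixed every curve, then $T_c(d)=T_c^{-1}(d)$ for all curves $d$.) Let $\varphi$ be a lift of this class to $\Map(X,p)$, let $a$ represent a curve, and put $\gamma_l=\varphi^la$. The length of the closed geodesic $\gamma_l$ grows exponentially.

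We claim that there is a number $L$ with the following property.
\begin{itemize}
\item[$(*)$] For all $l\geq L$ and $g\in\Lambda$, each segment of $\gamma_l$ of length $L$ crosses a curve of $g\nu$ at an angle of at least $1/L$.
\end{itemize}
Otherwise choose counterexamples with $L\to\infty$. After passing to a subsequence, the curves $\gamma_l$ converge in the Hausdorff topology to a lamination containing $\lambda$. The segments, based at their midpoints, converge to one of its leaves. Since $\lambda$ is minimal and filling, it is contained in every compact lamination which does not cross it. In particular it lies in the closure of this leaf. We may also assume that for each $c'\in\nu$ the curves $gc'$ converge to a lamination $\lambda_{c'}$. A transverse intersection would persist with a definite angle, so $\lambda_{c'}$ does not cross the limit leaf. Hence it does not cross $\lambda$, and $\lambda\subset\lambda_{c'}$. In the first case this is absurd, as $\lambda_c=c$. In the second case $\lambda_{\tau c}=\tau\lambda_c$, so $\lambda_c$ contains both $\lambda$ and $\tau\lambda$. But these two laminations cross. This proves $(*)$.

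The group $\Gamma$ acts on the circle $\partial\HH^2$ preserving the orientation. Each element is the boundary map of a quasi-isometry, and point pushing maps act as deck transformations. We let $\Gamma$ act on geodesics through their endpoints. Fix $o\in\HH^2$ and $l\geq L$, and let $\ell$ be the oriented axis of $\gamma_l$. For $x\in\Gamma$, let $q(x)$ be the orthogonal projection of $o$ to $x^{-1}\ell$. Let $\eta(x)\in\partial\HH^2$ be the point to the left of $x^{-1}\ell$ which projects to $q(x)$. Define
\[
\Phi(x)=\text{the orthogonal projection of $x\eta(x)$ to $\ell$.}
\]
If $x$ is a deck transformation, then $\Phi(x)$ is the projection of $xo$. Hence the distance between $\Phi(1)$ and $\Phi(\Push(\gamma_l))$ is the length of $\gamma_l$. It suffices to show that $\Phi:\Gamma\to\ell$ is Lipschitz, with a constant independent of $l$.

Let $s$ be one of finitely many generators of $\Gamma$, and put $\eta'=s\eta(xs)$. Then $\eta'$ lies to the left of $x^{-1}\ell$, and $\Phi(xs)$ is the projection of $x\eta'$. Quasi-isometries coarsely commute with projections to geodesics. Therefore the projection of $\eta'$ to $x^{-1}\ell$ is uniformly close to $q(x)$. It follows that every geodesic which crosses $x^{-1}\ell$ and has its left endpoint between $\eta(x)$ and $\eta'$ passes uniformly close to $q(x)$. The number of lifts of curves of $\nu$ with this property is thus bounded by a constant $D$, independent of $x$ and $l$.

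Now apply $x$, and let $g$ be its image in $\Lambda$. We find that at most $D$ lifts of curves of $g\nu$ cross $\ell$ and have their left endpoint between $x\eta(x)$ and $x\eta'$. By $(*)$, every segment of $\ell$ of length $L$ is crossed by a lift of a curve of $g\nu$ whose endpoints project to within distance $L'$ of the crossing. Here $L'$ depends only on $L$. Hence the distance between $\Phi(x)$ and $\Phi(xs)$ is at most $(D+1)(L+1)+2L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $F_j$ be a distorting face of the component $S_i$, and let $Y$ be the corresponding component of $S_i\setminus\Sigma_i$. Put $X=F_j$ if $\chi(F_j)<0$, and let $X$ be a torus with one hole if $F_j$ is a torus. By the condition on $r$, capping factors as
\[
\Map(Y)\to\Map(X,p)\to\Map(X)=\Map(F_j).
\]
Since $F_j$ is not a lid, Lemma~\ref{lem:G} shows that the image $\Lambda$ of $G_0$ in $\Map(F_j)$ fixes a curve of $\Delta$, is trivial, or is of the form iii). For a torus the last case gives a finite group, and we shrink $G_0$ to make it trivial. Thus Proposition~\ref{prop:push} applies to $\Lambda$.

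The group $E_0=\rho^{-1}(G_0)\cap\Stab(\Sigma_i)$ has finite index in $E$, by Lemma~\ref{lem:invariant}. Restricting to $Y$ and capping defines a homomorphism $E_0\to\Gamma$. Lift $\varphi$ and $\Push(a)$ to mapping classes $\psi$ and $x$ of $S$ supported in $Y$. Then $x_l=\psi^lx\psi^{-l}$ lies in $\ker\rho\cap\Stab(\Sigma_i)<E_0$, and it maps to $\Push(\varphi^la)$. Hence $|x_l|$ grows at most linearly, while $|x_l|_{E_0}$ grows exponentially.
\end{proof}

\section{Large compression bodies}\label{sec:large}

In this section we show that a large component forces distortion, whatever the manifold $N$ may be.

\begin{theorem}\label{thm:large}
If $S$ has a large component, then $E$ is at least exponentially distorted.
\end{theorem}

Following \cite{HH12}, we look for pushing maps which induce exponentially high powers of a fixed outer automorphism. The construction there uses a one-holed torus containing a nonseparating meridian, and for $k=0$ no such meridian exists. We use a four-holed sphere in its place, and pass to a quotient in which the image of its fundamental group is infinite dihedral. For this we need the following observation.

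\begin{lemma}\label{lem:translation}
Let $Q$ be a free product of finitely many copies of $\ZZ$ and $\ZZ/2$ which is not virtually cyclic. If $\alpha$ has infinite order in a finitely generated group $\Gamma<\Out(Q)$, then $|d|\lesssim|\alpha^d|_\Gamma$ for all $d\in\ZZ$.
\end{lemma}

\begin{proof}
Let $Q'$ be a characteristic free subgroup of finite index. Its centralizer in $Q$ is trivial, so restriction embeds $\Aut(Q)/\mathrm{Inn}(Q')$ in $\Out(Q')$. The group $\Aut(Q)/\mathrm{Inn}(Q')$ also surjects onto $\Out(Q)$ with finite kernel, so the preimage of $\Gamma$ is quasi-isometric to $\Gamma$. The lemma follows because elements of infinite order in $\Out(Q')$ have positive translation length \cite[Theorem~1.1]{A02}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $S_i$ be large of type $(k,m,n)$. We view its spots as marked points on $\hat S_i$. On each face $F_j$ choose a simple closed curve $c_j$, possibly peripheral, and a homomorphism $\epsilon_j:\pi_1(F_j)\to\ZZ/2$ with $\epsilon_j(c_j)\neq0$. This is possible since $F_j$ is not a sphere or a disk. Attach a projective plane to $W_i$ at each marked point, and divide the fundamental group of the resulting space by the normal closure of the kernels of the $\epsilon_j$. The quotient is
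\[
Q=(\ZZ/2)^{*(m+n)}*\FF_k.
\]
The elements $f\in E$ for which $\rho(f)$ preserves all $\epsilon_j$ form a subgroup $E_0$ of finite index. It contains $\ker\rho$, and there is a homomorphism $\theta:E_0\to\Out(Q)$.

We next choose a compression body $U$ and a small disk $B$ in its outer boundary $\partial_+U$.
\begin{enumerate}[(1)]
\item If $n\geq1$, let $U=W_i$, and let $B$ be a disk about one marked point.
\item If $n=0$ and $m\geq1$, cut $F_m\times[0,1]$ off $W_i$ along a separating disk $B$, and let $U$ be the other piece.
\item If $n=m=0$, let $U$ be obtained by cutting $W_i$ along a nonseparating disk, and let $B$ be one of its two copies.
\end{enumerate}
All constructions below avoid the other marked points and the other copy of the disk. Since $S_i$ is large, $U$ contains a nonseparating disk or has at least two faces.

Let $Q_0<Q$ be the free factor carried by $U$ and the projective planes at the marked points outside $B$. In cases (1) and (2) we have $Q=Q_0*\ZZ/2$. By largeness, $Q_0$ has $k+m+n-1\geq2$ cyclic free factors, so its center is trivial. For $w\in Q_0$, let $\iota(w)\in\Out(Q)$ conjugate $Q_0$ by $w$ and fix the other factor. In case (3) we have $Q=Q_0*\langle t\rangle$ with $k\geq2$, and we let $\iota(w)$ fix $Q_0$ and send $t$ to $tw$. In all cases $Q$ is not virtually cyclic, and normal forms in free products show that $\iota:Q_0\to\Out(Q)$ is an injective homomorphism.

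Pushing $B$ along a loop $\gamma$ in $\partial_+U$ defines a mapping class of $S$, up to twists about $\partial B$. It lies in $\ker\rho$, because the push extends to an isotopy of $U$ supported near $\partial_+U$. Its image under $\theta$ is $\iota(w)^{\pm1}$, where $w$ is the image of $\gamma$ in $Q_0$.

We now construct a subsurface $Y\subset\partial_+U$, a curve $b$ on $Y$ and an element $u\in Q_0$ of infinite order. If $U$ contains a nonseparating disk, let $b$ be its boundary. Let $Y$ be a regular neighborhood of $b$ and a curve crossing it once, and let $u$ be the image of this second curve. Then $\pi_1(Y)$ has image $\langle u\rangle$, and a loop representing a curve $\gamma$ of $Y$ maps to $u^{\pm i(\gamma,b)}$.

Otherwise, after renumbering, one of the one-handles of $U$ joins $F_1\times[0,1]$ to $F_2\times[0,1]$. We may assume that its feet lie in annular neighborhoods of $c_1$ and $c_2$ which contain no other feet. Let $Y$ be the four-holed sphere obtained by tubing the two annuli along the handle, and let $b$ be the meridian of the handle. The image of $\pi_1(Y)$ is the infinite dihedral group generated by the images $u_1,u_2$ of $c_1,c_2$. Put $u=u_1u_2$. A curve $\gamma\neq b$ of $Y$ is cut by $b$ into arcs which run once around the first and the second annulus in turn. Hence a loop representing $\gamma$ maps to $u^{\pm i(\gamma,b)/2}$.

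Isotope $Y$ so that it contains $B$. Choose a loop $a$ based at $B$ which represents a curve of $Y$, and a homeomorphism $\varphi$ supported in $Y\setminus B$ which is pseudo-Anosov as a mapping class of $Y$. We regard $\varphi$ as an element of $\Map(S)$. If $x$ is a push along $a$, then $x_l=\varphi^lx\varphi^{-l}$ is a push along $\varphi^la$. Thus $x_l\in E_0$, and $|x_l|$ grows at most linearly. On the other hand $\theta(x_l)=\iota(u)^{d_l}$, where $|d_l|\geq i(\varphi^la,b)/2$ grows exponentially. By Lemma~\ref{lem:translation} applied to $\theta(E_0)$, so does $|x_l|_{E_0}$.
\end{proof}

\section{Surgery paths and the upper bound}\label{sec:upper}

In this section we bound the word norm of $E$ in terms of intersection numbers. On each surface we fix a \emph{marking} $\mu$. By this we mean a finite ordered set of curves which cuts every component containing a curve into disks and boundary collars. For a mapping class $f$ put
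\[
\|f\|=2+i(\mu,f\mu).
\]
By Lemma~\ref{lem:norm} in the Appendix, $\|f^{-1}\|=\|f\|$ and $\|fg\|\lesssim\|f\|\,\|g\|$. Moreover $\|f\|$ is at most exponential in $|f|$, and $|f|$ is at most polynomial in $\|f\|$.

\begin{defi}
A subgroup $\Gamma$ of a mapping class group is \emph{controlled} if it is finitely generated and $|f|_\Gamma$ is bounded by a polynomial in $\|f\|$.
\end{defi}

Undistorted subgroups are controlled, and controlled subgroups are at most exponentially distorted. A group with a controlled subgroup of finite index is controlled. The following theorem therefore completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
The group $E$ is controlled.
\end{theorem}

We start with the stabilizers of complete systems.

\begin{lemma}\label{lem:controlled}
\begin{enumerate}[i)]
\item The preimage of a controlled group under a capping homomorphism is controlled.
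\item A subgroup of $\Stab(\Delta)<\Map(Y)$ is controlled if its image in $\Map(Y\setminus\Delta)$ is controlled.
\item For each complete system $\Sigma$, the group $E\cap\Stab(\Sigma)$ is controlled.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) we cap one circle at a time, and may assume that $\pi$ has kernel $\Pi$ as in the proof of Lemma~\ref{lem:section}. Let $\Lambda$ be controlled, and let $x\in\Gamma=\pi^{-1}(\Lambda)$. Write $x=\sigma(\pi x)\kappa$ with $\kappa\in\Pi$. Capping does not increase intersection numbers, so $\|\pi x\|\lesssim\|x\|$ by Lemma~\ref{lem:norm}. Hence $|\sigma(\pi x)|_\Gamma\lesssim|\pi x|_\Lambda$ is polynomially bounded in $\|x\|$.

It remains to bound the word norm of $\kappa$ in $\Pi$. We have $\kappa x^{-1}t\in K$, so $\kappa^{-1}$ is uniformly close to a center of the ideal triangle $x^{-1}t$ in the Cayley graph of $\Pi$. The group $\Pi$ is generated by simple arcs with endpoints on the capped circle. By Lemma~\ref{lem:norm}, $x$ thus acts on $\Pi$ as an $L$-bilipschitz automorphism with $L\lesssim\|x\|$. The constant in the Morse lemma is polynomial in $L$ (see the proof of \cite[Theorem~III.H.1.7]{BH99}). So all three sides of the triangle $x^{-1}t$ pass within polynomial distance of the identity, and the same holds for its centers. This proves i).

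In ii), the image $\bar x$ of $x$ satisfies $\|\bar x\|\lesssim\|x\|$ by Lemma~\ref{lem:norm}, and the claim follows from Lemma~\ref{lem:cut}. Part iii) follows from i), ii), \eqref{eq:cutcap} and Corollary~\ref{cor:G}.
\end{proof}

The main step is to move a complete system to a standard one efficiently, and without acting on the faces.

\begin{lemma}\label{lem:standard}
There is a finite set $\mathcal S$ of complete systems with the following property. For every complete system $\Sigma$ there is $h\in\ker\rho$ such that $h^{-1}\Sigma\in\mathcal S$ and $\|h\|\lesssim(1+i(\Sigma,\mu))^2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:rho}
\|\rho(f)\|\lesssim\|f\|\qquad\text{for all }f\in H.
\end{equation}
Let $c$ be a curve of the marking of a face $F_j$ of $W_i$. Fix a curve $\tilde c$ on $S_i$ which is homotopic to $c$ in $W_i$. The conjugacy class of $f\tilde c$ has length $\lesssim\|f\|$ in $\pi_1(S_i)$. By \eqref{eq:free} there is a retraction $\pi_1(W_i)\to\pi_1(F_j)$, and it sends the class of $f\tilde c$ to the class of $\rho(f)c$. So $\rho(f)c$ has length $\lesssim\|f\|$, which gives \eqref{eq:rho}.

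Put $L=1+i(\Sigma,\mu)$. By Lemma~\ref{lem:coordinates} there is $f\in\Map(S)$ with $\|f\|\lesssim L$ such that $\Sigma'=f^{-1}\Sigma$ lies in a fixed finite set of multicurves. Both properties persist if we multiply $f$ on the right by one of finitely many elements. In this way we first arrange that $\Sigma'$ is a complete system. Then $f\in H^+$, and in the same way we arrange that $f\in H$. Let $\mathcal S$ be the finite set of systems $\Sigma'$ which occur.

By \eqref{eq:cutcap}, \eqref{eq:rho} and Lemma~\ref{lem:lift}, there is $x\in\Stab(\Sigma')$ with $\rho(x)=\rho(f)$ and $\|x\|\lesssim L$. The element $h=fx^{-1}$ is as required.
\end{proof}

The surgery in the next lemma is standard, compare \cite[Section~5]{HH12} and \cite[Section~2]{He21}. We keep track of the intersections with the marking.

\begin{lemma}\label{lem:surgery}
Let $\Sigma,\Sigma'$ be complete systems which meet $\mu$ at most $L\geq1$ times. Then there are complete systems $\Sigma=\Sigma^0,\dots,\Sigma^d=\Sigma'$ with $i(\Sigma^l,\Sigma^{l+1})=0$, such that $d\lesssim L^2$ and $i(\Sigma^l,\mu)\lesssim L^3$.
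\end{lemma}

\begin{proof}
Realize $\Sigma$, $\Sigma'$ and $\mu$ in minimal position, and keep the last two fixed. By \eqref{eq:product}, the systems $\Sigma$ and $\Sigma'$ meet in $\lesssim L^2$ points.

Suppose that $\Sigma^l$ has been constructed and meets $\Sigma'$. Choose disk systems in $W$ bounded by $\Sigma^l$ and $\Sigma'$ which intersect only in arcs. An outermost piece of a disk for $\Sigma'$ gives a subarc $\omega$ of $\Sigma'$ which meets $\Sigma^l$ only in its endpoints, both on the same side of a curve $\delta$. Replace $\delta$ by the two closed curves formed from a parallel copy of $\omega$ and an arc of $\delta$. Both bound disks, they can be isotoped off $\Sigma^l$, and $\delta$ lies in their normal closure. Discard repetitions and components which are contractible or peripheral in $S$. The peripheral ones are parallel to spots, so the result $\Sigma^{l+1}$ is a complete system.

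This step removes at least two intersections with $\Sigma'$, and it adds at most $2L$ intersections with $\mu$. When no intersections with $\Sigma'$ are left, we append $\Sigma'$ to the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Enlarge $\mathcal S$ so that it contains all complete subsystems of its members. The elements of $E$ which map some member of $\mathcal S$ to a member of $\mathcal S$ form a finite union $\mathcal U$ of cosets of the groups $E\cap\Stab(\Sigma)$, $\Sigma\in\mathcal S$. By Lemma~\ref{lem:controlled} there is a finite subset of $E$ in which every $u\in\mathcal U$ can be written as a word of length polynomial in $\|u\|$.

Fix $\Sigma\in\mathcal S$ and let $f\in E$. Both $\Sigma$ and $f\Sigma$ meet $\mu$ in $\lesssim\|f\|$ points. Join them by a sequence $\Sigma^0,\dots,\Sigma^d$ as in Lemma~\ref{lem:surgery}. For $1\leq l\leq d$ the union $\Sigma^{l-1}\cup\Sigma^l$ is a complete system. Let $h_l\in\ker\rho<E$ be the element which Lemma~\ref{lem:standard} provides for it, and put $h_0=1$ and $h_{d+1}=f$. For $0\leq l\leq d$, both $h_l^{-1}\Sigma^l$ and $h_{l+1}^{-1}\Sigma^l$ belong to $\mathcal S$. Hence every factor of
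\[
f=(h_0^{-1}h_1)(h_1^{-1}h_2)\cdots(h_d^{-1}h_{d+1})
\]
lies in $\mathcal U$. The number of factors and all the numbers $\|h_l^{-1}h_{l+1}\|$ are bounded by a polynomial in $\|f\|$. Thus our finite subset generates $E$, and $|f|_E$ is polynomially bounded in $\|f\|$.
\end{proof}

\begin{remark}
Let $\Delta$ be any multicurve on $\partial M$. The image of $E(M,\partial M)\cap\Stab(\Delta)$ in $\Map(\partial M\setminus\Delta)$ is $E(M,\partial M\setminus\Delta)$. By Theorem~\ref{thm:upper} and Lemma~\ref{lem:controlled}, the stabilizer of $\Delta$ in $E(M,\partial M)$ is therefore finitely generated and at most exponentially distorted, both in $\Map(\partial M)$ and in $E(M,\partial M)$. For primitive curves in handlebodies the latter bound was proved in \cite{He21}.
\end{remark}

\appendix
\section{Intersection numbers and changes of coordinates}

This Appendix contains the estimates used in Section~\ref{sec:upper}. Let $Y$ be a surface with marking $\mu$. Components without curves have trivial mapping class group and can be ignored. On the others we fix a hyperbolic metric with geodesic boundary, or a flat metric.

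\begin{lemma}\label{lem:norm}
\begin{enumerate}[i)]
\item We have $\|f^{-1}\|=\|f\|$ and $\|fg\|\lesssim\|f\|\,\|g\|$. In particular, $\|f\|$ is at most exponential in $|f|$.
\item For a fixed finite set $\nu$ of curves we have $i(\nu,f\nu)\lesssim\|f\|$. The image under $f$ of a fixed curve or essential simple arc has a representative of length $\lesssim\|f\|$.
\item The word norm $|f|$ is bounded by a polynomial in $\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The marking cuts a curve or an essential simple arc $\alpha$ into simple arcs in disks and collars. Up to homotopy these have bounded length, and any two such arcs cross a bounded number of times. Hence $\alpha$ has a representative of length $\lesssim i(\alpha,\mu)$, and
\begin{equation}\label{eq:product}
i(\alpha,\beta)\lesssim i(\alpha,\mu)\,i(\beta,\mu).
\end{equation}
Parts i) and ii) follow from this and from $i(f\alpha,\beta)=i(\alpha,f^{-1}\beta)$. Part iii) holds because the intersection number of two markings coarsely bounds their distance in the marking graph \cite[Proposition~A.3]{HH12}. For the torus it follows from the Euclidean algorithm.
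\end{proof}

The proof of the next lemma uses cell decompositions with a bounded number of cells, like the rigid racks of \cite{HH12}.

\begin{lemma}\label{lem:coordinates}
Fix $b>0$. Let $\nu$ be a tuple of at most $b$ distinct oriented curves whose pairwise intersection numbers are at most $b$. Then there is $h\in\Map(Y)$ with $\|h\|\lesssim1+i(\nu,\mu)$ such that $h^{-1}\nu$ lies in a finite set depending only on $b$ and $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. Put $L=1+i(\nu,\mu)$. In minimal and general position, $\mu\cup\nu$ is a connected four-valent graph with $\lesssim L$ edges. Its complementary regions are disks and boundary collars. As long as possible, delete an edge not contained in $\nu$ which has a free endpoint, or which separates two different regions at least one of which is a disk. The complementary regions remain disks and collars.

Let $\Theta$ be the final graph. Each component of $Y\setminus\nu$ contains a single region of $\Theta$, or only collars. Hence the number of regions is bounded, and so is the Euler characteristic of $\Theta$. As $\Theta$ has no vertices of valence one, it has a bounded number of edges once vertices of valence two are ignored. So there is a homeomorphism $h$, representing an element of $\Map(Y)$, which takes one of finitely many models to the pair $(\Theta,\nu)$.

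Each curve of $\mu$ is homotopic to a fixed loop in the model graph. Its image under $h$ is therefore homotopic to a loop in $\mu\cup\nu$ with $\lesssim L$ edges. A small perturbation of this loop crosses $\mu$ in $\lesssim L$ points. Thus $\|h\|\lesssim L$.
\end{proof}

\begin{lemma}\label{lem:lift}
Fix a multicurve $\Delta$ on $Y$, and let $Y'$ be obtained from $Y\setminus\Delta$ by capping some boundary circles. Then every $g\in\Map(Y')$ has a preimage $x$ under $\pi:\Stab(\Delta)\to\Map(Y')$ with $\|x\|\lesssim\|g\|$.
\end{lemma}

\begin{proof}
We regard the capped circles as points of $Y'$. Cutting $\mu$ along $\Delta$ gives a fixed finite system of arcs and loops in $Y'$, which we may take to be piecewise geodesic. Let $\mu'$ be the marking of $Y'$. The geodesic representatives of $g\mu'$ have length $\lesssim\|g\|$. After a small perturbation they miss the capping points, and they cross the fixed system in $\lesssim\|g\|$ points. They thus define a tuple $\nu_g$ of curves on $Y$, disjoint from $\Delta$, with bounded pairwise intersection numbers and with $i(\nu_g,\mu)\lesssim\|g\|$.

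Order and orient $\Delta$ and $\mu'$. By Lemma~\ref{lem:coordinates} there is $h_g$ with $\|h_g\|\lesssim\|g\|$ such that $h_g^{-1}(\Delta,\nu_g)$ takes only finitely many values. For each value fix an element of $\Map(Y')$ for which it occurs, and let $g'$ be the one belonging to $g$. Then $x=h_gh_{g'}^{-1}$ lies in $\Stab(\Delta)$, maps $\nu_{g'}$ to $\nu_g$, and satisfies $\|x\|\lesssim\|g\|$. The class $g^{-1}\pi(x)g'$ fixes $\mu'$, and so belongs to a finite group. Hence $\pi(x)^{-1}g$ lies in a fixed finite set. Multiplying $x$ on the right by one of finitely many elements of $\Stab(\Delta)$ gives the required preimage.
\end{proof}

\end{document}
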